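\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,url,hyperref}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
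\newcommand{\ccn}{\mathsf{ccn}}
\newcommand{\ecn}{\mathsf{ecn}}
\newcommand{\e}{\epsilon}
\newcommand{\Case}{\par\medskip\noindent\textbf{Case} }

\begin{document}

\title[Characteristic covering numbers]{A Short Proof of the Bound on Characteristic Covering Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Larsen, Shalev and Tiep states that any six ample characteristic collections cover every non-abelian finite simple group. We give a shorter proof. It rests on the remark that if a product of two conjugacy classes contains all non-trivial elements, then one class needs at most one more collection than the other. For many families of groups of Lie type this also lowers the bound from six to five.
\end{abstract}

\subjclass{Primary 20D06}
\maketitle

\section{Introduction}

The Waring problem for finite simple groups asks how many values of a word $w$ are needed to express every element. For $w\neq 1$, two suffice once the group is large in terms of $w$ \cite{LST1}. Results valid for \emph{all} finite simple groups were first obtained for particular words, such as the commutator \cite{LBST} and certain powers \cite{GM,GLOST}. Larsen, Shalev and Tiep \cite{LST} treated general words by means of the following notions. Simple groups are understood to be finite and non-abelian.

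\begin{defn}
A \emph{characteristic collection} $S$ assigns to each finite group $G$ a non-empty subset $S(G)$, in such a way that every homomorphism $G\to H$ maps $S(G)$ into $S(H)$. It is \emph{ample} if $|S(G)|\ge 2$ whenever $G$ is simple. The \emph{characteristic covering number} $\ccn(G)$ is the least $n$ such that $S_1(G)\cdots S_n(G)=G$ for every choice of ample $S_1,\ldots,S_n$.
\end{defn}

Our purpose is to give a simpler proof of their main result.

\begin{thmA}
Every finite simple group $G$ satisfies $\ccn(G)\le 6$.
\end{thmA}

The values of a word form a characteristic collection. Hence $w_1(G)\cdots w_6(G)=G$ for every simple group $G$, provided that no $w_i$ is an identity of a simple group.

The framework is taken from \cite{LST}. We use the classification, and the theorems of Malle--Saxl--Weigel \cite{MSW} and Guralnick--Tiep \cite{GT} which provide elements $s,t$ of a group of Lie type with $s^Gt^G\supseteq G\smallsetminus\{1\}$. Usually $s$ can be found in a subgroup $\PSL_2(q)$, where it costs two collections. In \cite[Lemma 2.7]{LST} the element $t$ then costs four, by a theorem of Gow \cite{Gow}.

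The new point is that $t$ costs only three. Indeed $s^Gt^G$ contains a non-trivial element $x$ of the third collection, and the equation $x=s^at^b$ can be solved for $t^b$. This gives the following by-product, with no restriction on the size of $q$. (The bound $4$ is given in \cite{LST} for symplectic groups, and for $q$ large in terms of the rank.)

\begin{thmB}
We have $\ccn(G)\le 5$ for the simple groups $\PSL_n(q)$ and $\PSU_n(q)$ with $q$ even or $n\not\equiv 3\pmod 4$, and for $\PSp_{2m}(q)$, $P\Omega^-_{4k}(q)$, $\Omega_{4k+1}(q)$, $P\Omega^\pm_{4k+2}(q)$, $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$ and $E_7(q)$.
\end{thmB}

More importantly, when neither $s$ nor $t$ lies in a subgroup $\PSL_2(q)$, we can afford to obtain each of them from three collections inside some other subgroup. This settles the remaining orthogonal groups, $G_2(q)$ and $E_8(q)$ in a few lines. We thus dispense with Gow's theorem, with the character estimates for odd-dimensional orthogonal groups, and with the tables of centralizers in $E_6$, $E_7$ and $E_8$. Linear algebra replaces the character computations in $\SL_2(q)$. A direct argument for alternating groups replaces the table of primes and the explicit estimates for primes in progressions, although it gives $6$ where \cite{LST} gives $4$. No machine computation is needed beyond those behind the quoted results.

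One point requires more care than it receives in the arXiv version of \cite{LST}. There ampleness is sometimes applied to $\SL_2(q)$ with $q$ odd, for instance in the linear and unitary groups of odd dimension. However, the solutions of $x^2=1$ form an ample collection which is central in that group. We apply ampleness to simple groups only. This is the sole reason for Lemma~\ref{seven} and for the last case of Theorem~\ref{classical}.

\section{Preliminaries}

For any characteristic collection $S$, the set $S(G)$ contains $1$ and is invariant under automorphisms. If $S$ is ample, so is $G\mapsto S(G)^{-1}$.

Define the \emph{length} $\ell(g)=\ell_G(g)$ of $g\in G$ to be the least $n$, possibly $\infty$, such that $g\in S_1(G)\cdots S_n(G)$ for all ample $S_1,\ldots,S_n$. Thus $\ccn(G)$ is the maximal length of an element of $G$. For $g,h\in G$ and any homomorphism $\varphi\colon G\to H$,
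$$\ell(gh)\le \ell(g)+\ell(h),\qquad \ell(g^{-1})=\ell(g),\qquad \ell_H(\varphi(g))\le \ell_G(g).$$

We call $s,t\in G$ a \emph{covering pair} if $s^Gt^G\supseteq G\smallsetminus\ZB(G)$. This condition is symmetric in $s$ and $t$, and it implies $\ccn(G/\ZB(G))\le \ell(s)+\ell(t)$.

\begin{lem}\label{pair}
Let $G$ be a finite group with a simple subgroup $K$, and let $s,t$ be a covering pair with $\ell(s)\le 2$. Then $\ell(t)\le 3$ and $\ccn(G/\ZB(G))\le 5$.
\end{lem}

\begin{proof}
Let $S_1,S_2,S_3$ be ample, and choose $1\neq x\in S_3(K)$. As $x$ is not central, $x=s^at^b$ for some $a,b\in G$. Hence $t^b=(s^a)^{-1}x$ lies in the normal subset $S_1(G)S_2(G)S_3(G)$.
\end{proof}

Elements of length at most $2$ come from a trace argument in the style of Macbeath \cite{Mac}.

\begin{lem}\label{L2}
Let $H=\PSL_2(q)$ with $q\ge 4$, let $s\in H$ be semisimple, and let $x_1,x_2\in H$ be non-trivial. Then $s=\varphi_1(x_1)\varphi_2(x_2)$ for some endomorphisms $\varphi_1,\varphi_2$ of $H$. In particular $\ell(s)\le 2$.
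\end{lem}

\begin{proof}
Assume $s\neq 1$, and lift $s,x_1,x_2$ to $Z,X_1,X_2\in\SL_2(q)$. The determinant is a non-degenerate quadratic form on $2\times 2$ matrices, with polar form $b(X,Y)=\tr(\operatorname{adj}(X)Y)$. The plane $E=\langle I,Z\rangle$ is non-degenerate because $(\tr Z)^2\neq 4$. So there is $X\in E$ with $b(X,I)=\tr X_1$ and $b(X,Z)=\tr X_2$. A non-degenerate binary quadratic form over $\F_q$ takes every value, so after adding an element of $E^\perp$ to $X$ we also have $\det X=1$.

Now $Z=Y_1Y_2$, where $Y_1=X$ and $Y_2=X^{-1}Z$ lie in $\SL_2(q)$ and $\tr Y_i=\tr X_i$. If $Y_i$ is scalar, let $\varphi_i$ be trivial. Otherwise $Y_i$ is conjugate to $X_i$ in $\GL_2(q)$, and we let $\varphi_i$ be this conjugation.
\end{proof}

The next two lemmas use the arguments of \cite[Lemmas 2.2 and 2.8]{LST}, which we include for completeness.

\begin{lem}\label{small}
We have $\ccn(G)\le 3$ for the simple groups $\PSL_2(q)$, $\PSL_3(q)$ and ${}^2B_2(q)$. We have $\ccn(G)\le 4$ for the simple groups $\PSU_3(q)$, and for the sporadic groups other than $\Fi_{22}$ and $\Fi_{23}$.
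\end{lem}

\begin{proof}
Let $n=\ecn(G)$ be the least integer such that every product of $n$ non-trivial classes equals $G$. For $g\ne 1$ and non-trivial classes $C_i$ we have $1\in C_1\cdots C_{n-1}(g^{-1})^G$, so $\ell(g)\le n-1$. By \cite[p.~2]{AH}, \cite[Corollary 1.9]{O} and \cite{Z}, $n\le 4$ for the first list of groups and $n\le 5$ for the second.
\end{proof}

Sums over $\chi$ run over irreducible characters. By the Frobenius formula, $g\in x_1^Gx_2^Gx_3^G$ whenever
\begin{equation}\label{frob}
\sum_{\chi\neq 1}\frac{|\chi(x_1)\chi(x_2)\chi(x_3)\chi(g)|}{\chi(1)^2}<1.
\end{equation}
Column orthogonality and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\sum_{\chi}|\chi(x_1)\chi(x_2)\chi(x_3)|\le \prod_{i=1}^3|\CB_G(x_i)|^{1/2}.
\end{equation}

\begin{lem}\label{cube}
If $\ell(s)\le 2$ and $\sum_{\chi\neq 1}|\chi(s)|^3/\chi(1)<1$, then $\ccn(G)\le 6$. The characters of degree at least $D$ contribute at most $|\CB_G(s)|^{3/2}/D$ to this sum.
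\end{lem}

\begin{proof}
Take $x_1=x_2=x_3=s$ in \eqref{frob} and \eqref{cs}, and use $|\chi(g)|\le\chi(1)$.
\end{proof}

\section{Classical groups}

Put $d=\gcd(2,q-1)$. For $\e=\pm1$, we write $\SL_n^\e$ for $\SL_n$ or $\SU_n$ respectively, and similarly $\GL^\e_n$ and $\PSL^\e_n$. A maximal torus is described by the orders of the cyclic factors of the corresponding torus of $\GL^\e$, $\Sp$ or $\SO$. We quote the following from \cite[\S2]{MSW} and \cite[\S2]{GT}.

\begin{prop}\label{tori}
Let $G\neq\Omega_8^+(2)$ be a quasisimple group in the table below. Then $T_1$ and $T_2$ contain regular semisimple elements, and any two such elements, one from each torus, form a covering pair.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c}
G&T_1&T_2\\ \hline
\SL_n^\e(q),\ n\ge3 & q^n-\e^n & (q^{n-1}-\e^{n-1})(q-\e)\\
\Sp_{2m}(q),\ m\ge 2 & q^m+1 & q^m-1\\
\Omega_{2m+1}(q),\ m\ge 3,\ 2\nmid q & q^m+1 & q^m-1\\
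\Omega^-_{2m}(q),\ m\ge 3 & q^m+1 & (q^{m-1}+1)(q-1)\\
\Omega^+_{2m}(q),\ m\ge 3,\ 2\nmid m & q^m-1 & (q^{m-1}+1)(q+1)\\
\Omega^+_{2m}(q),\ m\ge 4,\ 2\mid m & (q^{m-1}-1)(q-1) & (q^{m-1}+1)(q+1)
\end{array}$$
\end{prop}

The last row is \cite[Theorem 2.7]{GT}. In the other rows, an irreducible character which is non-zero on both elements is unipotent, so its values there depend only on the types of the tori, and not on the elements or on $q$. Only the trivial and Steinberg characters survive, and the Frobenius sum at $g$ is $1\pm\St(g)/\St(1)$.

For $k\ge 1$, fix an element
$$s_k\in \PSL_2(q^{2k})\cong\Omega_4^-(q^k)\le\Omega^-_{4k}(q)\le \SL_{4k}^\e(q)$$
of order $(q^{2k}+1)/d$. By Lemma~\ref{L2}, $\ell(s_k)\le 2$. Its order is divisible by a primitive prime divisor of $q^{4k}-1$ \cite{Zs}, so its eigenvalues are $4k$ distinct conjugates over $\F_q$. Each of them satisfies $\mu^{-q}=\mu^{q^{2k+1}}$, so they form one orbit under $\mu\mapsto\mu^{\e q}$ for either sign. Extended by the identity, $s_k$ is therefore a regular element
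\begin{equation}\label{sk}
\text{of $T_1$ in $\Omega^-_{4k}(q)$ and $\Omega_{4k+1}(q)$,}\qquad
\text{of $T_2$ in $\Omega^\pm_{4k+2}(q)$ and $\SL^\e_{4k+1}(q)$.}
\end{equation}

\begin{lem}\label{three}
Let $G$ be $\Omega^\pm_{4k+2}(q)$ or $\SL^\e_{4k+1}(q)$ with $k\ge1$, or $\SL_3(q)$ with $q\ge 3$, or $\SU_3(q)$ with $q\ge 7$. Then every regular element of $T_1$ has length at most $3$.
\end{lem}

\begin{proof}
Lemma~\ref{small} covers $\SL_3(3)$. Otherwise, by Proposition~\ref{tori} and Lemmas~\ref{pair} and~\ref{L2}, it suffices to find a regular element of $T_2$ in a simple subgroup $\PSL_2(q^j)$. In the first two families take $s_k$. In $\SL_3^\e(q)$, embed $\PSL_2(q)$ as $\Omega_3(q)$ for odd $q$ and as $\SL_2^\e(q)$ for even $q$. An element of order $(q+\e)/d>2$ has distinct eigenvalues $1$, $\mu$ and $\mu^{-1}=\mu^{\e q}$, as required.
\end{proof}

\begin{lem}\label{seven}
Let $q$ be odd, let $\pi\in\SL_7^\e(q)$ be the permutation matrix of a $7$-cycle, and let $x_1,x_2\in\AAA_5$ be non-trivial. Then $\pi=\psi_1(x_1)\psi_2(x_2)$ for some homomorphisms $\psi_1,\psi_2\colon\AAA_5\to\SL_7^\e(q)$.
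\end{lem}

\begin{proof}
In the unitary case we use an orthonormal basis. Since elements of the same order in $\AAA_5$ are conjugate in $\SSS_5$, and $ab$ is conjugate to $ba$, only the unordered pair of orders of the $x_i$ matters. The product $ab$ is a $7$-cycle when
\begin{align*}
a&=(123)(456), & b&\in\{(34)(67),\ (147)\},\\
\text{or}\quad a&=(12345), & b&\in\{(16)(27),\ (567),\ (34567)\}.
\end{align*}
Each of these permutations lies in a copy of $\AAA_5$ acting on five or six points. This leaves the case of two involutions. Write $\pi=(-\sigma)(-\tau)$ with $\sigma,\tau$ triple transpositions. Both factors are involutions with a $4$-dimensional $(-1)$-eigenspace, and such involutions form one class of $\GL_7^\e(q)$. One of them lies in the image of $\AAA_5$ under the signed permutation representation induced from the sign character of the dihedral subgroup of order $10$, with a trivial summand added.
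\end{proof}

\begin{thm}\label{classical}
Theorems A and B hold for the classical groups.
\end{thm}

\begin{proof}
By Lemma~\ref{small} we may assume that the dimension is at least $4$, and by the usual isomorphisms that it is at least $7$ for orthogonal groups.

\Case $G=\PSp_{2m}(q)$, $\PSL_{2m}^\e(q)$, or $\PSL^\e_{2m+1}(q)$ with $q$ even. Set $\e=1$ for the symplectic groups. The image in $G$ of $\SL_2(q^m)\le\Sp_{2m}(q)\le \SL^\e_{2m}(q)$ is $\PSL_2(q^m)$. An element of $\SL_2(q^m)$ of order $q^m+\e^m$ has $2m$ distinct eigenvalues, which form one orbit under $\mu\mapsto\mu^{\e q}$. It is thus regular in $T_1$ or $T_2$. Its image belongs to a covering pair of $G$ and has length at most $2$, so $\ccn(G)\le 5$ by Lemma~\ref{pair}.

\Case $G=P\Omega^-_{4k}(q)$, $\Omega_{4k+1}(q)$, $P\Omega^\pm_{4k+2}(q)$ or $\PSL^\e_{4k+1}(q)$. By \eqref{sk}, Lemma~\ref{pair} applies to $s_k$, and $\ccn(G)\le 5$.

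\Case $G=\Omega_{4k+3}(q)$ or $P\Omega^+_{4k+4}(q)$. Let $t^\pm$ generate the torus $T_1$ of $\Omega^\pm_{4k+2}(q)$, which is cyclic of order $(q^{2k+1}\mp1)/d$. The eigenvalues of $t^\pm$ are distinct and different from $1$ and $-1$, and $\ell(t^\pm)\le 3$ by Lemma~\ref{three}. Extended by the identity, $t^+$ and $t^-$ are regular elements of the two tori listed for $\Omega_{4k+3}(q)$, and also of the two listed for $\Omega^+_{4k+4}(q)$. Hence $\ccn(G)\le 6$.

The excluded group $\Omega_8^+(2)$ has a covering pair of elements of order $7$ \cite[\S2.1]{GT}. Both have length at most $2$, as the subgroup $\PSL_2(8)$ contains a Sylow $7$-subgroup.

\Case $G=\PSL_n^\e(q)$ with $q$ odd, $n=4k+7$ and $k\ge 0$. We apply Lemma~\ref{cube} to $s=s_k\oplus\pi$ in $L=\SL_n^\e(q)$, omitting $s_k$ if $k=0$. Given ample $S_1,S_2$, choose $1\ne x_i\in S_i(\AAA_5)$. For $k\ge1$ we have $\AAA_5\le\PSL_2(q^{2k})$, because $q^{2k}\equiv0,\pm1\pmod 5$. Lemmas~\ref{L2} and~\ref{seven} express $s$ as the product of the images of the $x_i$ under homomorphisms $\varphi_i\oplus\psi_i\colon\AAA_5\to L$. Hence $\ell(s)\le 2$.

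The eigenvalues of $\pi$ have degree dividing $6$ over $\F_q$, so they differ from those of $s_k$. Thus all eigenspaces of $s$ are one-dimensional, and $|\CB_L(s)|\le q^{4k}c$, where $c$ is the order of the centralizer of $\pi$ in $\SL_7^\e(q)$. If $7\mid q$ then $c=q^6$. Otherwise $c=(q^e-\e^e)^{6/e}$, where $e$ is the order of $\e q$ modulo $7$. So either $c\le(q^3+1)^2$, or $q\ge13$ and $c\le (q+1)^6$. In both cases $c^{3/2}<\frac38q^{10}$, whence
$$|\CB_L(s)|^{3/2}<\tfrac38\,q^{2n-4}.$$

By \cite[Theorems 3.1 and 4.1]{TZ1}, a non-trivial irreducible character of $L$ is one of the $q-\e$ Weil characters or has degree at least
$$\frac{(q^n-\e)(q^{n-1}-q^2)}{(q-\e)(q^2-1)}>\tfrac34\,q^{2n-4}.$$
The latter characters contribute less than $1/2$ to the sum in Lemma~\ref{cube}. The Weil characters have degree at least $(q^n-q)/(q+1)$. They are given by
$$g\mapsto \frac{\e}{q-\e}\sum_{\lambda^{q-\e}=1}\theta(\lambda)(\e q)^{\dim\ker(g-\lambda)},$$
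where $\theta$ is a linear character of the group of such $\lambda$, except that $2$ is subtracted when $\e=1$ and $\theta$ is trivial (see \cite[\S4]{TZ2} for $\e=-1$). Their values at $s$ therefore have absolute value at most $q$, and they contribute at most $(q+1)^2q^3/(q^7-q)<1/5$. Thus $\ccn(G)\le\ccn(L)\le 6$.
\end{proof}

\section{Exceptional groups of Lie type}

We say that a non-trivial element has \emph{type} $e$ if its order is a power of a prime $r$ such that $q$ has order $e$ modulo $r$. The following is part of \cite[Theorem 1.1]{GT}. The primes are tabulated in \cite[Table 1]{GLOST}, and $G_2(4)$ and ${}^2F_4(2)'$ are treated in \cite[Lemma 2.12]{GT}.

\begin{prop}\label{types}
Each simple group below has a covering pair of the indicated types.
$$\begin{array}{c|c|c|c|c|c|c}
G_2(q),\ q\ge3&{}^3D_4(q)&F_4(q)&E_6(q)&{}^2E_6(q)&E_7(q)&E_8(q)\\ \hline
3,\ 3&12,\ 12&8,\ 12&8,\ 9&8,\ 18&7,\ 18&20,\ 24
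\end{array}$$
The group ${}^2F_4(2)'$ has a covering pair of elements of order $13$.
\end{prop}

For each type $e$ in the table, the order formulas show that $|G|$ and $q^e-1$ have the same $r$-part. By Sylow's theorem, the element of type $e$ is conjugate into any subgroup whose order is divisible by this $r$-part. The subgroups of maximal rank used below are in \cite[Table 5.1]{LSS}.

\begin{thm}\label{exceptional}
Theorems A and B hold for the exceptional groups of Lie type.
\end{thm}

\begin{proof}
Lemma~\ref{small} covers ${}^2B_2(q)$, $G_2(2)'\cong\PSU_3(3)$ and ${}^2G_2(3)'\cong\PSL_2(8)$.

\Case $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or ${}^2F_4(2)'$. The first three groups contain $F_4(q)$, hence $\Spin_8^-(q)$. The subgroup $\PSL_2(q^4)\cong\Omega_4^-(q^2)$ of $\Omega_8^-(q)$ lifts isomorphically to $\Spin_8^-(q)$. Indeed, for odd $q$ its involutions have a $4$-dimensional $(-1)$-eigenspace and so lift to involutions, which rules out the non-split extension $\SL_2(q^4)$. Also $\PSL_2(q^7)\le E_7(q)$, and $\PSL_2(25)\le{}^2F_4(2)'$ \cite{Atlas}. In each case one member of the covering pair is conjugate to a semisimple element of this subgroup $\PSL_2$. Lemmas~\ref{L2} and~\ref{pair} give $\ccn(G)\le 5$.

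\Case $G_2(q)$ or $E_8(q)$. The group $G_2(q)$ contains $\SL_3(q)$, and $E_8(q)$ contains central quotients of $\SU_5(q^2)$ and $\SU_3(q^4)$. In these three classical groups, elements of types $3$, $20$ and $24$ respectively are irreducible, hence conjugate to regular elements of $T_1$. By Lemma~\ref{three}, both members of the covering pair have length at most $3$.

\Case ${}^2G_2(q)$ with $q\ge27$, or ${}^2F_4(q)$ with $q\ge 8$. Take $s$ of order $(q-1)/2$ in $\PSL_2(q)\le{}^2G_2(q)$, or of order $q^2+1$ in $\PSL_2(q^2)\le\Sp_4(q)\le{}^2F_4(q)$. Then $|\CB_G(s)|$ is $q-1$ or $q^2+1$ respectively \cite{W,Shi}. The non-trivial irreducible characters have degree at least $q(q-1)$ or $q^4(q-1)$ respectively \cite{LaS}. This exceeds $|\CB_G(s)|^{3/2}$, so Lemmas~\ref{L2} and~\ref{cube} apply.

\Case ${}^3D_4(q)$. It suffices to show that $\ell(t)\le3$ for every $t$ of type $12$. We read two facts from the character table \cite{DM,Spa}.
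\begin{enumerate}[\rm(a)]
\item The two unipotent characters $\chi_\pm$ of degree $q^3(q^3\pm1)^2/2$ satisfy $|\chi_\pm(t)|=1$. Every other $\chi\ne1$ with $\chi(t)\neq0$ has $\chi(1)\ge(q^6-1)^2$ and $|\chi(t)|\le 4$.
\item If $x\neq1$ is not a long root element, then $|\CB_G(x)|\le q^{12}$ and $|\chi_\pm(x)|\le q^4$.
\end{enumerate}
There is a simple subgroup $K$ containing no long root element. For even $q$, take the short root subgroup $\SL_2(q^3)$. For odd $q$, take $\Omega_3(q)\le\SL_3(q)$ if $q\ge5$ and $\PSL_2(7)\le\SU_3(3)$ if $q=3$; the non-trivial unipotent elements of $K$ are then regular in a subsystem subgroup of type $A_2$. Given ample $S_1,S_2,S_3$, choose $1\neq x_i\in S_i(K)$. By (a), (b) and \eqref{cs}, the sum in \eqref{frob} for $g=t$ is at most
$$\frac{8q^6}{(q^3-1)^4}+\frac{4q^{18}}{(q^6-1)^4}<\frac13 .$$
Hence $t\in x_1^Gx_2^Gx_3^G$.
\end{proof}

\section{Alternating groups and sporadic groups}

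The next proof adapts the familiar way of writing an even permutation as a product of three even involutions; compare \cite{M}.

\begin{prop}\label{alt}
If $n\ge5$, then $\ccn(\AAA_n)\le 6$.
\end{prop}

\begin{proof}
By Lemma~\ref{L2} for $\AAA_5\cong\PSL_2(5)$, double transpositions and $3$-cycles have length at most $2$. The same holds for an involution moving $4m\ge 8$ points, once we find an action of a simple group $\PSL_2(q)$, with $q$ odd, on $4m$ points in which involutions have no fixed point. The group $\PSL_2(5)$ acts in this way on $12$ and on $20$ points, with stabilizers of order $5$ and $3$. Disjoint unions of these actions cover all $m\ge 2$ except $2$, $4$ and $7$. For these values use one or two copies of the projective line over $\F_7$, or the projective line over $\F_{27}$.

Now write $g\in\AAA_n$ as $ab$, with $a,b\in\SSS_n$ and $a^2=b^2=1$. If $a$ and $b$ are even, then $\ell(g)\le4$. Otherwise choose $2$-cycles $\sigma$ of $a$ and $\tau$ of $b$, so that
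$$g=(a\sigma)(\sigma\tau)(\tau b).$$
Each factor is trivial, an even involution or a $3$-cycle. Hence $\ell(g)\le 6$.
\end{proof}

\begin{prop}\label{spor}
If $G$ is sporadic, then $\ccn(G)\le 6$.
\end{prop}

\begin{proof}
By Lemma~\ref{small}, only $\Fi_{22}$ and $\Fi_{23}$ remain. By \cite{Atlas} they contain $\PSL_2(25)$ and $\PSL_2(16)$ respectively, their elements of order $13$ and $17$ respectively generate their own centralizers, and their least non-trivial character degrees are $78>13^{3/2}$ and $782>17^{3/2}$. Now apply Lemmas~\ref{L2} and~\ref{cube}.
\end{proof}

By the classification of finite simple groups, Theorem A follows from Theorems~\ref{classical} and~\ref{exceptional} and Propositions~\ref{alt} and~\ref{spor}. The first two of these also prove Theorem~B.

\end{document}
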